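\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\M}{\mathcal M}
\newcommand{\fa}{\mathfrak a}
\newcommand{\ba}{\mathbf a}
\newcommand{\no}[1]{\mathopen{:}#1\mathclose{:}}

\begin{document}

\title{All multipoles of the D1D5 microstate geometries\\ from a finite open string condensate}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We derive the complete multipole expansion of the two-charge D1D5 geometries from the disk couplings of closed strings to the D-brane bound state, with the open string condensate kept to all orders. For coprime charges on $T^4$ or K3, and at leading order in $g_s$ and $\alpha'$, these couplings act on the ground states as multiplication by the Chern character of the universal instanton sheaf. We evaluate this operator and obtain the sources of the Lunin--Mathur solutions, with no adjustable constant. The Fourier modes of the profile function are rescaled Nakajima operators. The result includes the internal and fermionic excitations and holds at finite charges. On K3 it contains a correction to the D1 harmonic function.
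\end{abstract}

\section{Introduction}

The ground states of a D1D5 bound state have two descriptions. At weak coupling they are states of the open strings ending on the branes, and this is how they are counted \cite{SV,Vafa}. In supergravity they are a family of geometries labelled by a closed curve $f_A(v)$ \cite{LM,LMM,Taylor,KST}. These geometries were found by dualizing a vibrating fundamental string, so the curve has no evident meaning for the D-branes. One would like to start from the open strings, compute the closed string fields they emit, and find the curve in the answer.

Giusto, Morales and Russo \cite{GMR} took the first step. From disks with one pair of twisted fermionic vertices they obtained $1/r^3$ terms of the geometries that are invariant under rotations of the compact space. They left open the dictionary at finite condensate, the higher multipoles, and the condensates responsible for the internal and fermionic excitations. All multipoles were later obtained for a D-brane carrying a travelling wave \cite{BRT}, where the curve is itself an open string background. The mixed disks were extended to three charges \cite{GRT} and to intersecting D3-branes \cite{BMP}, always with a fixed small number of twisted vertices. In the near-horizon limit, the map between curves and states \cite{ST} has been tested holographically for operators of dimension one and two \cite{holo}.

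In this paper we obtain the dictionary at finite condensate, for all multipoles and all ground states. The condensate turns the D1-branes into instantons on the D5-branes, and the ground states are harmonic forms on the instanton moduli space. We show that the multipoles of the emitted fields act on these forms by cup product with Chern characters. We then construct a hermitian operator $f_A(v)$ on the cohomology, with canonical commutators, in terms of which the multipoles take the supergravity form. The main result is the operator identity \eqref{main}. Neither a duality to the fundamental string nor the form of the geometries enters its derivation.

We use several known tools. The construction of closed string couplings by supersymmetry comes from matrix models \cite{vertex}, and the operators it produces here are those of Donaldson theory \cite{TQFT}. The cohomology is described by the oscillators of Nakajima and Grojnowski \cite{Nak}. Li, Qin and Wang \cite{LQW}, building on Lehn \cite{Lehn}, expressed the Chern characters through these oscillators and recognized them as zero modes of vertex operators. Markman's theorems \cite{MarkK3,MarkT4} reduce any number of D5-branes to one. What we add is the identification of these operators with the disk amplitudes, including their normalization, and the proof that in the physical inner product they are the sources of the microstate geometries.

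We work at leading order in $g_s$ and $\alpha'$, exactly in the charges $n_1,n_5$, which we take coprime. There are two physical inputs, both standard: the supersymmetry Ward identity of the disk, and the description of the bound state, small instantons included, by a moduli space of stable sheaves. They are stated in Section~3. The computation of Section~4 rests only on the theorems quoted there.

The paper is organized as follows. Section~2 reviews the geometries and writes their multipoles in momentum space. Section~3 describes the open string condensate and derives its coupling to closed strings. In Section~4 we evaluate the amplitudes, construct the profile function and compare with supergravity. The Conclusions discuss what remains open.

\section{Review of D1D5 geometries}

Consider type IIB theory on $\mathbb R^{1,4}\times S^1\times M$. The circle has coordinate $y$ and radius $R$, and $M$ is $T^4$ or K3, with volume $V$ and Euler number $\chi=0$ or $24$. We orient $M$ so that its three K\"ahler forms $\omega_I$ are self-dual. The anti-self-dual harmonic forms $\omega_{\hat a}$ number 3 or 19. We normalize all of them so that the classes $e=\omega/\sqrt{2V}$ obey
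\begin{equation}
\int_M e_Ie_J=\delta_{IJ},\qquad \int_M e_{\hat a}e_{\hat b}=-\delta_{\hat a\hat b},
\end{equation}
and write $\pt$ for the four-form with unit integral. The charges are
\begin{equation}
Q_5=g_s\alpha' n_5,\qquad Q_1=\frac{(2\pi)^4g_s\alpha'^3n_1}{V},
\end{equation}
where $n_1$ includes the D1 charge induced by the curvature of K3.

A bosonic microstate is specified by a curve $f_A(v)$ with period $2\pi Q_5/R$ and zero mean. The index $A$ runs over the directions $i=1,\dots,4$ of $\mathbb R^4$, one further value which we call $\tilde y$, and the values $\hat a$. Let $\sigma=Rv/Q_5$ and $\oint=\int_0^{2\pi}d\sigma/2\pi$. Dots and primes denote derivatives in $v$ and $\sigma$. The solution is built from the harmonic functions
\begin{equation}\label{harm}
H_5=1+\oint\frac{Q_5}{|x-f|^2},\quad
H_1=1+\oint\frac{Q_5\,\dot f_A\dot f_A}{|x-f|^2},\quad
A_A=-\oint\frac{Q_5\,\dot f_A}{|x-f|^2},
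\end{equation}
where $|x-f|$ is the distance in $\mathbb R^4$. The full fields are given in \cite{KST} and in Section~2 of \cite{GMR}, where $A_{\tilde y}$ and $A_{\hat a}$ are called $\mathcal A$ and $\mathcal A_{\hat a}$.

We need only the linearized fields. Up to conventional signs, $H_1-1$, $A_{\hat a}$ and $H_5-1$ are the components of the RR potentials along $dt\wedge dy$ times $1$, $\omega_{\hat a}$ and the volume form of $M$. Moreover $g_{ti}=A_i$ and $b_{ty}=-A_{\tilde y}$. After a T-duality along $y$ the last field is the metric component $g_{t\tilde y}$, which explains the label.

\subsection{Asymptotic expansion of the geometry}

Introduce the length
\begin{equation}\label{ell}
\ell=\frac{4\pi^2g_s\alpha'^2}{R\sqrt{2V}},\qquad Q_1Q_5=2R^2\ell^2\,n_1n_5 .
\end{equation}
With $\mathcal G\rho(x)=\int d^4x'\rho(x')/|x-x'|^2$, define sources by
\begin{equation}\label{prop}
H_5=1+g_s\alpha'\,\mathcal G\rho_{\rm D5},\quad
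H_1=1+\frac{2R^2\ell^2}{g_s\alpha'}\,\mathcal G\rho_{\rm D1},\quad
A_A=-R\ell\,\mathcal G\rho_A .
\end{equation}
Then $\rho_{\rm D5}$, $\rho_{\rm D1}$ and $\rho_{\hat a}$ are the densities of D5, D1 and D3 charge. A momentum density $p_i$ produces $g_{ti}=-(4G_5/\pi)\mathcal Gp_i$, and Newton's constant is $G_5=\pi R\ell^2/2$, so $\rho_i=2\ell p_i$. Setting $f_A=\ell Y_A$, the Fourier transforms of the sources of \eqref{harm} are
\begin{equation}\label{class}
\rho_{\rm D5}=n_5\oint e^{-ik\cdot f},\quad
\rho_A=\oint Y_A'\,e^{-ik\cdot f},\quad
\rho_{\rm D1}=\frac1{2n_5}\oint Y_A'Y_A'\,e^{-ik\cdot f}.
\end{equation}

The $1/r^{l+2}$ term of $\mathcal G\rho$ depends only on the traceless part of the $l$-th moment of $\rho$. The asymptotic expansion is therefore equivalent to the values of $\rho(k)$ at complex momenta with $k^2=0$, which is where a string amplitude is defined. The real and imaginary parts of such a momentum are orthogonal and of equal length. By a rotation we can take
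\begin{equation}
-ik\cdot x=\kappa x^+,\qquad x^\pm=x^1\pm ix^2,\qquad s\equiv\kappa\ell .
\end{equation}
The three directions left over are $I=3,4,\tilde y$, and we use them to label the K\"ahler forms. We write $P=(I,\hat a)$. Current conservation gives $k_i\rho_i=0$, and a term in $\rho_i$ proportional to $k_i$ is removed by a redefinition of $t$. So the sources to be computed are $\rho_{\rm D5}$, $\rho_{\rm D1}$ and $\rho_P$.

\section{String vertex operators}

\subsection{Open string condensate}

A condensate of the bosonic strings stretched between D1 and D5-branes gives the D1-branes a size, and their insertions on the disk build up an instanton of the D5 gauge field \cite{Billo}. The twisted fermions used in \cite{GMR} are among its fermionic collective coordinates. To keep the condensate to all orders we therefore place the $U(n_5)$ theory in an instanton background and quantize the collective coordinates.

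At weak coupling only the modes constant in $y$ matter. Let $W_a$ be the gauge field along $M$, with $D_a=\partial_a-i[W_a,\cdot\,]$. The transverse positions are $X^i=2\pi\alpha'\phi^i$, and we set $\varphi=\phi^1+i\phi^2$ and $\phi^{\tilde y}=W_y$. The gauginos that have zero modes can be written as a complex vector $\psi_a$, with charge $\frac12$ under the rotation $J^{12}$. The terms of the Lagrangian that we need are
\begin{align}\label{lag}
\mathcal L=\mathcal N\int_M\Tr\Big\{&\tfrac12F_{ta}^2-\tfrac14F_{ab}^2-\tfrac12D_a\bar\varphi D_a\varphi-\tfrac12(D_a\phi^I)^2+i\bar\psi_aD_t\psi_a\nonumber\\
&+i\bar\varphi\,\psi_a\psi_a-i\varphi\,\bar\psi_a\bar\psi_a+i\omega^I_{ab}\,\bar\psi_a[\phi^I,\psi_b]+\dots\Big\}.
\end{align}
The D5 tension gives $\mathcal N=R/(4\pi^2g_s\alpha')$. The size of the Yukawa couplings is fixed by the equality of boson and fermion masses on the Coulomb branch. The phase of $\psi_a$ and the signs of the $\omega_I$ are conventions.

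Let $z^m$ be coordinates on the moduli space $\M$ of anti-self-dual connections, and $\delta_mW_a$ the zero modes in the gauge $D_a\delta_mW_a=0$. The metric and the K\"ahler forms $\Omega_I=\frac12\Omega^I_{mn}dz^mdz^n$ are
\begin{equation}
G_{mn}=\mathcal N\!\int_M\!\Tr\delta_mW_a\delta_nW_a,\qquad
\Omega^I_{mn}=\mathcal N\!\int_M\!\omega^I_{ab}\Tr\delta_mW_a\delta_nW_b .
\end{equation}
With $\psi_a=\delta_mW_a\psi^m$ one has $\{\psi^m,\bar\psi^n\}=G^{mn}$. So $\psi^m$ acts as $dz^m\wedge$, and the ground states are the harmonic forms on $\M$ with the Hodge inner product \cite{Witten82}.

The Lagrangian has an $SO(5)$ symmetry rotating $(\phi^i,\phi^{\tilde y})$, which acts on forms as Verbitsky's algebra \cite{Verb}. For each $I$, \eqref{lag} is invariant under $\delta\phi^I=\varphi$, $\delta\bar\varphi=-2\phi^I$, $\delta\bar\psi_a=-\omega^I_{ab}\psi_b$. On the scalars this is the rotation $iJ^{+I}$, where $J^{+I}=J^{1I}+iJ^{2I}$. On the zero modes it is the commutator with $\Omega_I$. Thus
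\begin{equation}\label{rot}
iJ^{+I}=\Omega_I\wedge,\qquad 2J^{12}=\deg-\dim_{\mathbb C}\M .
\end{equation}

The instantons combine into a connection on a bundle $\mathcal E$ over $\M\times M$. Its curvature is $F+\Psi+\Phi$, where $\Psi=\psi_a\,dx^a$ and $\Phi$ is a two-form on $\M$. Let $Q$ be the covariant exterior derivative along $\M$. The Bianchi identity gives $Q\psi_a=-D_a\Phi$. Taking the divergence, with $D_a\psi_a=0$ and $[D_a,Q]=i\,{\rm ad}\,\psi_a$, we find
\begin{equation}
D_aD_a\Phi=-2i\,\psi_a\psi_a .
\end{equation}
This is also the equation of motion of $\varphi$ in \eqref{lag}, so $\varphi=\Phi$, as in \cite{TQFT}. The constant mode of $\Tr\varphi$ belongs to the free centre of mass multiplet, which we drop. This fixes the origin of $\mathbb R^4$, and it means that $c_1(\mathcal E)$ has no component in $H^2(\M)$.

Since $\omega_I\wedge F=0$, we have $\int_M\omega_I\Tr(F+\Psi+\Phi)^2=-2\Omega_I/\mathcal N$. The K\"ahler classes are therefore
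\begin{equation}\label{kahler}
[\Omega_I]=\varrho\,L_I,\qquad L_I=-\int_Me_I\ch_2(\mathcal E),\qquad \varrho=\frac{R\sqrt{2V}}{g_s\alpha'} .
\end{equation}
From now on we use the rescaled metric $G/\varrho$, whose K\"ahler classes are $L_I$. To preserve the anticommutators, a $j$-form operator must then be multiplied by $\varrho^{-j/2}$. In particular $iJ^{+I}=L_I$, and
\begin{equation}\label{Xplus}
X^+=\frac{4\pi^2\alpha'}{\varrho}\,\frac{\Phi}{2\pi}=\ell\,\frac{\Phi}{2\pi}.
\end{equation}
The length \eqref{ell} has thus appeared on the open string side.

Small instantons are resolved by a small $B$-field, which we send to zero at the end. We use the standard description of the result \cite{sheaves}. The space $\M$ is the moduli space of stable sheaves with Mukai vector $(n_5,0,-n_1)$, which for coprime charges is smooth, compact and hyperk\"ahler. The form $\Tr e^{(F+\Psi+\Phi)/2\pi}$ extends over the small instantons as the Chern character of the universal sheaf $\mathcal E$. The K\"ahler classes tend to \eqref{kahler} as $B\to0$.

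\subsection{Closed string vertex operators}

Let $\mathcal V(\zeta)$ be the operator generating the disk amplitudes of one massless closed string state $\zeta$, of momentum $k$, with any number of open strings. We begin with $M=T^4$. The sixteen supercharges $\mathcal Q$ of the D5-branes give the Ward identity
\begin{equation}\label{ward}
\mathcal V(\mathcal Q\zeta)=[\mathcal Q,\mathcal V(\zeta)\} .
\end{equation}
The eight with $J^{12}=\frac12$ annihilate the states of momentum $k$. The other eight consist of four $\bar Q$, preserved by the instantons, and four $G_a$, broken by them. These eight anticommute on $\zeta$, because $k$ is transverse to the branes. They form a complete set of creation operators for the 256 states of the supergravity multiplet, which is therefore generated by any state that is not a sum of variations \cite{vertex}.

We take as generator the RR field $C^{(6)}=e^{\kappa x^+}dt\wedge dy\wedge{\rm vol}_M$. At leading order in $\alpha'$ its coupling is \cite{TvR}
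\begin{equation}\label{bottom}
\int_M\Tr e^{\kappa X^+}.
\end{equation}
Indeed $\Tr\varphi^l$ is the single trace of lowest dimension with $J^{12}=l$, and translation invariance fixes its coefficient. This coupling is not a variation, since it is nonzero in the D5 vacuum. By \eqref{ward}, a state containing a $\bar Q$ has a coupling whose matrix elements between ground states vanish. It is therefore enough to act on \eqref{bottom} with the $G_a$.

This is simple at weak coupling. On the moduli space, $\psi$ and $\bar\psi$ are of order $g_s^{1/2}$, the scalars and time derivatives of order $g_s$, the other gauginos of order $g_s^{3/2}$, and the self-dual part of $F$ of order $g_s^2$. We hold $s=\kappa\ell$ fixed, and each unit of $J^{12}$ comes with one power of $\kappa\sim1/g_s$. Only $\varphi$, $\psi_a$ and $W_a$ survive this counting, and the $G_a$ send suppressed fields to suppressed fields. The Yang--Mills transformations reduce to
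\begin{equation}
G_a\varphi=-\psi_a,\qquad G_a\psi_b=F_{ab},\qquad G_aW_b=0,
\end{equation}
where the coefficients are fixed by $\{Q,G_a\}=D_a$. The even derivation $K=dx^aG_a$ obeys $K\varphi=\Psi$, $K\Psi=2F$ and $KF=0$. With $\tau=4\pi^2\alpha'\kappa$, all the descendants of \eqref{bottom} are then collected in
\begin{equation}\label{desc}
e^{K/\sqrt\tau}\,\Tr e^{\tau\varphi/2\pi}=\Tr\exp\frac{F+\sqrt\tau\,\Psi+\tau\Phi}{2\pi}.
\end{equation}
The rescaling that led to \eqref{Xplus} replaces $\tau$ by $s$.

Between ground states, every disk coupling is thus the integral of \eqref{desc} against a constant form $\gamma$ on $M$, which depends linearly on $\zeta$. If the polarization of $\zeta$ is neutral under $J^{12}$, rotational invariance makes $\gamma$ independent of $\kappa$. The lowest multipole then determines all the others.

On K3 the coupling is the covariant form of the same local expression, with $\gamma$ harmonic, up to terms containing the curvature or derivatives of $\gamma$. To find these, give $\varphi$, $\psi_a$ and any covariant derivative the weights $0$, $1$ and $1$. By dimensional analysis, the coupling of a $p$-form has total weight $4-p$. A product of open string fields of weight $w$ has spin at most $w/2$ under the $SU(2)$ holonomy. The curvature has weight 2 and spin 2, and the derivative of a harmonic two-form has weight 1 and spin $\frac32$. Further derivatives of either give no invariant of the allowed weight. The only new term is therefore the square of the curvature times $\Tr e^{\kappa X^+}$, for $p=0$. Its coefficient is fixed by the induced D1 charge \cite{GHM}.

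In both cases the couplings are the components of
\begin{equation}
u=\ch(\mathcal E)\Big(1+\frac{\chi}{24}\,\pt\Big)\in H^*(\M\times M).
\end{equation}
We write $u(s)$ when the part of degree $j$ on $\M$ is multiplied by $s^{j/2}$. The operators $\int_M\gamma\,u(s)$ are closed forms on $\M$. Harmonic forms and their duals are also closed, so the matrix elements are given by the cup product in cohomology.

It remains to find $\gamma$ for the probes that measure the sources of Section~2. The $G_a$ form a $(\mathbf2,\mathbf2)$ under the $SO(3)$ acting on the index $I$ and the $SU(2)$ acting on anti-self-dual forms. Their even products are two singlets and the triplets $(\mathbf1,\mathbf3)$ and $(\mathbf3,\mathbf1)$. These correspond to $\gamma=1$ and $\pt$, to $e_{\hat a}$, and to $e_I$.

The RR probes for D5 and D1 charge are singlets, and those for D3 charge are in the $(\mathbf1,\mathbf3)$. Their $\gamma$ is fixed by the charges at $\kappa=0$. The gravitons $g_{tI}$ are in the $(\mathbf3,\mathbf1)$. In a stationary state the first moment of the momentum density is antisymmetric, so $p_I=\frac\kappa2J^{+I}+O(\kappa^2)$ and $\rho_I=-isL_I+O(s^2)$. By \eqref{kahler} this requires $\gamma=ie_I$. Defining $\epsilon_P=(ie_I,e_{\hat a})$, so that $\int_M\epsilon_P\epsilon_{P'}=-\delta_{PP'}$, we conclude that
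\begin{equation}\label{disk}
\rho_{\rm D5}=\int_M\pt\;u(s),\qquad \rho_P=\int_M\epsilon_P\,u(s),\qquad \rho_{\rm D1}=-\int_Mu(s).
\end{equation}
On $T^4$, odd forms $\gamma$ give the emission of closed string fermions.

\section{Microstate geometries from disk amplitudes}

We first write the cup product with $u$ in terms of oscillators. We then compute the inner product and the action of rotations, which single out the profile function, and finally compare with \eqref{class}.

\subsection{The amplitude in Fock space}

Let $n_5=1$ for the moment, and set $N=n_1+\chi/24$. On K3, $\M$ is the Hilbert scheme $M^{[N]}$ of $N$ points, and $\mathcal E$ is the ideal sheaf $\mathcal I$ of the universal subscheme $Z$. On $T^4$, $\M=M^{[N]}\times\hat T^4$ and $\mathcal E=\mathcal I\otimes\mathcal P$, where $\mathcal P$ is the Poincar\'e line bundle.

The sum $\bigoplus_NH^*(M^{[N]})$ is a Fock space, and $N$ is the level \cite{Nak}. In the conventions of \cite{LQW} the oscillators obey
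\begin{equation}\label{heis}
[\fa_m(\beta),\fa_n(\beta')\}=-m\,\delta_{m+n,0}\int_M\beta\beta',\qquad \beta,\beta'\in H^*(M).
\end{equation}
For $n>0$ and $\beta\in H^p(M)$, the operator $\fa_{-n}(\beta)$ adds $n$ points and raises the degree by $2n-2+p$. Its adjoint under the intersection pairing is $\pm\fa_n(\beta)$.

Define operators $\ba_m$ with values in $H^*(M)$ by $\fa_m(\beta)=\int_M\beta\,\ba_m$. They are Grassmann even, and $\ba_0=0$. The formula of Li, Qin and Wang for surfaces with trivial canonical class (\cite{LQW}, Section~4), summed over degrees, states that cup product acts as
\begin{equation}\label{lqw}
\ch(\mathcal O_Z)\,{\rm td}_M=\sum_{l\ge2}\frac1{l!}\sum_{m_1+\dots+m_l=0}\Big[-1+\frac{\chi\,\pt}{24}\Big(\sum_jm_j^2-2\Big)\Big]\no{\ba_{m_1}\cdots\ba_{m_l}} .
\end{equation}
Let $\ba(\sigma)=\sum_m\ba_me^{-im\sigma}$. The right side of \eqref{lqw} is
\[
-\oint\no{e^{\ba}-1}\;-\;\frac{\chi\,\pt}{24}\oint\no{\ba''e^{\ba}+2(e^{\ba}-1)} .
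\]
Using $\ch\mathcal I=1-\ch\mathcal O_Z$ and ${\rm td}_M=1+\chi\,\pt/12$, we obtain
\begin{equation}\label{exp}
u=\oint\no{\Big[1+\frac{\chi\,\pt}{24}\,(1+\ba'')\Big]e^{\ba}} .
\end{equation}
On $T^4$ the factor $\ch\mathcal P$ is included by setting $\ba_0=c_1(\mathcal P)$.

Now let $n_5$ be general. Denote by $\M_0$ and $u_0$ the space and class just described, for one D5-brane and D1 charge $n_1n_5$. Their level is
\begin{equation}\label{level}
N=n_1n_5+\chi/24 .
\end{equation}
Let $\mathsf g$ be a real isometry of the Mukai pairing on $H^*({\rm K3})$, or an element of ${\rm Spin}(4,4)$ acting on $H^*(T^4)$, which sends $(n_5,0,-n_1)$ to $(1,0,-n_1n_5)$. Markman's theorem provides a real graded ring isomorphism $\Gamma:H^*(\M)\to H^*(\M_0)$ such that
\begin{equation}
(\Gamma\otimes\mathsf g)\,u=e^\lambda u_0\qquad\text{for some }\lambda\in H^2(\M_0).
\end{equation}
For K3 see \cite{MarkK3} and Theorem~2.4 of \cite{Ob}. For $T^4$ see Section~8 of \cite{MarkT4}, and Section~2 of \cite{dCMS} for the extension to non-integral $\mathsf g$. The torus version requires $n_1n_5\ge3$, so the single case $(n_1,n_5)=(1,2)$ on $T^4$ is excluded below.

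We choose $\mathsf g$ to multiply $H^p(M)$ by $n_5^{p/2-1}$. Neither $u$ nor $u_0$ has a component in $H^2(\M)\otimes H^0(M)$, so $\lambda=0$. Identifying the two rings by $\Gamma$, we get
\begin{equation}\label{boost}
\int_M\gamma\,u=n_5^{p/2-1}\int_M\gamma\,u_0,\qquad\gamma\in H^p(M).
\end{equation}
In particular the classes $L_I$ of the two spaces coincide.

\subsection{The profile function}

Equation \eqref{exp} does not yet resemble \eqref{class}: it contains no velocities, and its oscillators have indefinite commutators. The missing information is the Hodge inner product, which we now compute.

For $n>0$ and $\beta\in H^p(M)$ define
\begin{equation}\label{resc}
b_{-n}(\beta)=n^{p/2-1}\,\fa_{-n}(\beta).
\end{equation}
The class $L_I$ is the quadratic term $-\frac12\oint\int_Me_I\no{\ba^2}$ of \eqref{exp}. From \eqref{heis},
\begin{equation}\label{lef}
[L_I,\fa_n(\beta)]=-n\,\fa_n(e_I\beta),\qquad\text{so}\qquad [L_I,b_{-n}(\beta)]=b_{-n}(e_I\beta).
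\end{equation}
Also, $h=2J^{12}$ assigns the weight $p-2$ to $b_{-n}(\beta)$. Hence $L_I$ and $h$ act on each oscillator as they do on $H^*(M)$, when $M$ is given the metric with K\"ahler forms $e_I$. The same holds for the dual Lefschetz operators $\Lambda_I$, since $\Lambda_I$ is the unique operator of degree $-2$ with $[L_I,\Lambda_I]=h$. (A closely related oscillator form of these generators appears in \cite{ObLie}.)

On a compact hyperk\"ahler manifold the Hodge star equals, up to a sign in each degree,
\begin{equation}
S=e^{L_3}e^{-\Lambda_3}e^{L_3}\,e^{\frac\pi2[L_4,\Lambda_{\tilde y}]} .
\end{equation}
This is Weil's formula (\cite{Huy}, Proposition~1.2.31), together with the fact that $[L_4,\Lambda_{\tilde y}]$ acts on forms of type $(p,q)$ as $\pm i(p-q)$ \cite{Verb}. The operator $S$ depends only on the cohomology ring and the K\"ahler classes, so it is preserved by $\Gamma$. It is continuous as $B\to0$, because the $L_I$ have the Lefschetz property by \eqref{lef}.

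We apply this formula to both $\M$ and $M$. It shows that the Hodge star of $\M$ replaces each $b_{-n}(\beta)$ by $b_{-n}(*\beta)$, up to a sign. In the intersection pairing, $b_{-n}(\beta)$ and $b_{-n}(\beta')$ contract to $\pm n\int_M\beta\beta'$, since the powers of $n$ in \eqref{resc} cancel. Monomials built from a homogeneous orthonormal basis of $H^*(M)$ are therefore orthogonal, and their squared norms are the usual Fock space ones up to sign. The Hodge product is positive, so every sign is $+$. Up to an overall constant, it is thus the Fock inner product with
\begin{equation}\label{norm}
[\,b_{-n}(\beta)^\dagger,\,b_{-n}(\beta')\}=n\int_M\bar\beta\wedge*\beta' .
\end{equation}

In the metric with K\"ahler forms $e_I$, the classes $1$, $\pt$ and $e$ have squared norms $\frac12$, $2$ and $1$. For all $n\neq0$ we define $\alpha_n^A$, with $\alpha_n^\pm=\alpha_n^1\pm i\alpha_n^2$, by
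\begin{equation}\label{dict}
\fa_n(\pt)=\frac in\,\alpha^+_n,\qquad \fa_n(\epsilon_P)=\alpha^P_n,\qquad \fa_n(1)=-\frac{in}2\,\alpha^-_n .
\end{equation}
Equations \eqref{heis} and \eqref{norm} then become
\begin{equation}\label{ccr}
[\alpha^A_m,\alpha^B_n]=m\,\delta^{AB}\delta_{m+n,0},\qquad(\alpha^A_n)^\dagger=\alpha^A_{-n}.
\end{equation}
The profile function is the hermitian operator
\begin{equation}\label{prof}
f_A=\ell\,Y_A,\qquad Y_A(\sigma)=i\sum_{n\ne0}\frac{\alpha^A_n}{n}\,e^{-in\sigma}.
\end{equation}
By \eqref{lef}, $[L_I,Y^J]=\delta^{IJ}Y^+$ and $[L_I,Y^-]=-2Y^I$, while $Y^+$ and $Y^{\hat a}$ commute with $L_I$. Comparing with \eqref{rot}, $(Y_i,Y_{\tilde y})$ is a vector under the physical rotations and the $Y_{\hat a}$ are scalars. The commutators \eqref{ccr}, with this value of $\ell$, agree with those that Rychkov found by quantizing the supergravity solutions \cite{Rych}.

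On $T^4$ there are also fermions. For an orthonormal basis $\xi^a$ of $H^1(M)$, set
\begin{equation}\label{dictf}
\fa_n(*\xi^a)=\theta^a_n,\qquad \fa_n(\xi^a)=-n\,\bar\theta^a_n,\qquad c_1(\mathcal P)=\theta^a_0\,\xi^a .
\end{equation}
The same two equations give $\{\bar\theta^a_m,\theta^b_n\}=\delta^{ab}\delta_{m+n,0}$ and $\bar\theta^a_n=(\theta^a_{-n})^\dagger$. These relations extend to the zero modes. Their contribution to $L_I$ is $\frac12\omega^I_{ab}\theta^a_0\theta^b_0$, so they are orthonormal one-forms on $\hat T^4$. We write $\theta^a(\sigma)=\sum_n\theta^a_ne^{-in\sigma}$, similarly for $\bar\theta^a$, and
\begin{equation}
\Theta=\theta^a\xi^a,\qquad \Sigma_P=\frac12\int_M\epsilon_P\,\Theta^2 .
\end{equation}
On K3 these fields are absent.

\subsection{The harmonic functions}

In the new variables the field in the exponent of \eqref{exp} is
\begin{equation}
\ba=Y^++\Theta-Y_P'\,\epsilon_P-i\,(*\xi^a)\,\bar\theta^{a\prime}+\tfrac12\,Y^{-\prime\prime}\,\pt .
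\end{equation}
The $\sigma$-derivatives come from the powers of $n$ in \eqref{dict} and \eqref{dictf}. Only $Y^+$ is a zero-form, so the rest of the exponential terminates. Using $\frac12\Theta^2=-\Sigma_P\epsilon_P$, we find inside normal ordering
\begin{align}
\int_M\pt\,e^{\ba}&=e^{Y^+},\qquad\qquad \int_M\epsilon_P\,e^{\ba}=(Y_P'+\Sigma_P)\,e^{Y^+},\nonumber\\
\int_Me^{\ba}&=\Big[\tfrac12Y^{-\prime\prime}-\tfrac12Y_P'Y_P'-i\theta^a\bar\theta^{a\prime}-Y_P'\Sigma_P-\tfrac16\Sigma_P\Sigma_P\Big]e^{Y^+}.
\end{align}
Under $\oint$ we integrate the term $\frac12Y^{-\prime\prime}e^{Y^+}$ by parts. This gives $-\frac12Y^{+\prime}Y^{-\prime}e^{Y^+}$ and completes the sum $Y_A'Y_A'$.

The passage from $u$ to $u(s)$ is conjugation by $s^{J^{12}}$. It multiplies $Y^\pm$ by $s^{\pm1}$, $\theta$ by $s^{1/2}$ and $\bar\theta$ by $s^{-1/2}$. Since $sY^+=-ik\cdot f$, equations \eqref{disk}, \eqref{exp} and \eqref{boost} give our main result:
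\begin{equation}\label{main}
\boxed{\begin{aligned}
\rho_{\rm D5}&=n_5\oint e^{-ik\cdot f},\\
\rho_P&=\oint\big(Y_P'+s\,\Sigma_P\big)\,e^{-ik\cdot f},\\
\rho_{\rm D1}&=\frac1{n_5}\oint\mathopen{:}\Big[\tfrac12Y_A'Y_A'+i\theta^a\bar\theta^{a\prime}+s\,Y_P'\Sigma_P+\tfrac{s^2}6\Sigma_P\Sigma_P\\
&\hspace{4.2cm}-\tfrac{\chi}{24}\,(1-ik\cdot f'')\Big]e^{-ik\cdot f}\mathclose{:}
\end{aligned}}
\end{equation}
These are operator identities on the full space of ground states, which is the level \eqref{level} of the Fock space. Because $f_i$ is a vector, rotating them gives the amplitude for every null $k$. The first two lines have no ordering ambiguity, as $k^2=k_P=0$. At $k=0$ the last line is $(N-\chi/24)/n_5=n_1$.

Apart from the fermions and the term proportional to $\chi$, \eqref{main} is exactly the supergravity source \eqref{class}. Inserting it in \eqref{prop} reproduces the harmonic functions \eqref{harm} at every order in $1/r$.

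The other components of the linearized solution follow. The emitted field and the supergravity solution both preserve the four $\bar Q$, so both have zero overlap with probes of the form $\bar Q\zeta$. Modulo such probes there are $256/16=16$ states on $T^4$, eight of them bosonic. On K3 there are 384 massless states in six dimensions, which leaves $384/16=24$. The probes in \eqref{main} number 8 and 24, and they are independent because they measure independent harmonic functions. The two bosonic fields therefore agree up to a gauge transformation.

To obtain a classical curve, choose values $c_n^A$ for the modes $\alpha^A_n$ with $n>0$. Following \cite{ST}, let $|c;N\rangle$ be the level $N$ part of $\exp(\sum_nc_n\cdot\alpha_{-n}/n)|0\rangle$. On $T^4$ we leave the fermionic oscillators empty and put the zero modes in an $SO(5)$ singlet, so that the fermionic terms have zero expectation value. The squared norms $Z_N$ obey
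\begin{equation}
\sum_NZ_Nq^N=\exp\sum_{n>0}|c_n|^2q^n/n ,
\end{equation}
and $\alpha_n|c;N\rangle=c_n|c;N-n\rangle$. Consider a normal ordered bosonic monomial in \eqref{main} whose annihilation operators have total level $m$. Its expectation value is exactly
\begin{equation}\label{finite}
(\text{classical value})\times Z_{N-m}/Z_N .
\end{equation}
Now take a fixed shape with finitely many modes, scaled so that $\sum_n|c_n|^2=N$, and let $N$ grow through multiples of the greatest common divisor of the mode numbers. Up to normalization, $Z_N$ is the distribution of a weighted sum of independent Poisson variables, evaluated at its mean. The local central limit theorem gives $Z_{N-m}/Z_N\to1$, so every multipole tends to its supergravity value.

For example, the circular profile of winding $w$ is the state $(\alpha^+_{-w})^p|0\rangle$ with $N=pw$. By \eqref{finite}, the multipole of order $2j$ in $H_5$ is the classical one times $p!/[(p-j)!\,p^j]$, and it vanishes for $j>p$.

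The terms of \eqref{main} linear in $s$ contain the result of \cite{GMR}. In the notation of that paper $\hat f_{ij}=\oint\dot f_if_j$, and we find $Q_5\hat f_{ij}=-R\ell^2J^{ij}$, with the same relation for $J^{\tilde yj}$. These ten generators are bilinear in the fermionic collective coordinates, like the condensates $v_{tij}$ and $v_{tyj}$ used there. The dipole of $A_{\hat a}$, left open in \cite{GMR}, is sourced by the condensate $\int_M\omega_{\hat a}\Tr(\Psi^2+2F\Phi)$. The first term that is quadratic in fermion bilinears is the quadrupole of $H_5$:
\begin{equation}
\frac1{n_5}\int_M\pt\,\Tr(X^+)^2=2\ell^2\sum_{n>0}\frac{\alpha^+_{-n}\alpha^+_n}{n^2}.
\end{equation}

Finally, on K3 the last term of \eqref{main} corrects the supergravity function $H_1$ by
\begin{equation}\label{corr}
\delta H_1=-\frac{Q_1}{n_1n_5}\oint\Big(1+f_i''\frac{\partial}{\partial f_i}\Big)\frac1{|x-f|^2}.
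\end{equation}
Its form provides a check. Let $T=\frac12\no{Y_A'Y_A'}$ and $U=e^{sY^+}$. The contraction of $Y'(\sigma)$ with $Y(0)$ is $-1/\sigma+i/2+O(\sigma)$, and the double contraction of $T$ with $U$ vanishes. Up to a total derivative, the finite part of $T(\sigma)U(0)$ is therefore $\no{TU}-sY^{+\prime\prime}U$. Precisely for $\chi=24$, $n_5\rho_{\rm D1}$ is then the zero mode of the point-split product $(T-1)U$. This is the combination expected from the Virasoro constraint of the dual heterotic string, which we have not used.

\section{Conclusions}

We have derived all multipoles of the two-charge geometries from the D-brane bound state, in the D1D5 frame. The dictionary between the condensate and the curve is given by \eqref{dict} and \eqref{prof}. The displacements in $\mathbb R^4$ and the scalar component of the curve are created by $H^0(M)$, $H^4(M)$ and the K\"ahler classes. The internal components are created by the anti-self-dual classes, and the fermions by the odd cohomology. The length scale of the curve follows from the D5 tension, and its commutators from the Hodge inner product on the instanton moduli space.

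The derivation has limits. The disk gives the fields linear in the sources. These are the harmonic functions, but their nonlinear completion is taken from supergravity. We have not studied higher orders in $g_s$ or $\alpha'$. The treatment of small instantons relies on the sheaf description of Section~3.1, and for charges with a common factor the moduli space is singular and our argument does not apply. The fermionic terms of \eqref{main} have the structure of Green--Schwarz light-cone vertex operators, but we have not compared them term by term with the solutions of \cite{Taylor}.

Two extensions suggest themselves. The correction \eqref{corr} is a prediction for the higher-derivative theory on K3. Also, the construction of Section~3.2 does not depend on the state of the branes until the $\bar Q$ descendants are dropped. For three-charge states only half of them can be dropped, and the remaining ones should give the additional sources of those geometries.

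\end{document}
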